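\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theoA}{Theorem 1}
\newtheorem*{theoB}{Theorem 2}
\newtheorem*{theoC}{Theorem 3}
\newtheorem*{coro}{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[theo]

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Bilinear equations and regularity]{Bilinear equations and the regularity of scrolls and of varieties with an extremal secant line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth non-degenerate variety of degree $d$ and codimension $e$ is expected to be $(d-e+1)$-regular, and it can do no better if it has a $(d-e+1)$-secant line. Bertin derived the regularity of such varieties from the same bound for smooth scrolls over a curve, by an argument later found to require genus zero. We give a short proof of the bound for scrolls, valid in every genus and every characteristic. The scroll is cut out by bilinear forms in $\PP^r\times\PP^{d-e}$, and the bound is read off from a Koszul complex on the second factor. We also give a short proof of the classification of smooth varieties with an extremal secant line, and show that neither the classification nor the value of the regularity extends to arbitrary singular varieties.
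\end{abstract}

\maketitle

\section{Introduction}

Consider a non-degenerate complex variety $X\subset\PP^r$ of dimension $n$, codimension $e=r-n\geq1$ and degree $d$. Following Mumford \cite{Mu}, one calls $X$ \emph{$k$-regular} when
$$H^i(\PP^r,\II_X(k-i))=0\qquad\text{for every } i\geq 1.$$
The smallest such $k$ is the \emph{regularity} $\reg(X)$. It can be read from the minimal free resolution of the ideal of $X$, so it does not change when $X$ is replaced by a cone over $X$. It also bounds the degrees of the minimal generators of this ideal. Hence a line meeting $X$ in a finite scheme of length $k$ forces $\reg(X)\geq k$. Such a line is an \emph{extremal secant line} if $k=d-e+1$.

The regularity conjecture \cite{EG} predicts that $\reg(X)\leq d-e+1$. It holds for curves \cite{GLP} and for smooth surfaces \cite{L}, and it fails for some singular varieties \cite{MP}. Bertin \cite{B} tested it on varieties with an extremal secant line. She reduced the question to scrolls by a classification, and her principal estimate \cite[Theorem 3]{B} is the conjectured bound for smooth scrolls over a curve of any genus $g$. Niu and J.~Park \cite{NP} found a miscalculation in the proof when $g>0$, and their corrected version gives $\reg(X)\leq d-e+1+g(e-1)$. Kwak and E.~Park \cite[Theorem 5.2]{KP} have another proof for $g=0$. Rathmann \cite{R} has a third, by the Beilinson spectral sequence, which again loses a multiple of $g$. We know of no complete proof in the literature of the bound as Bertin stated it.

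\medskip
\textbf{Conventions and notation.}
Varieties are reduced and irreducible. For a vector space or a coherent sheaf $F$ we put $\PP(F)=\Proj\Sym F$, and $S^kF$ is the $k$-th symmetric power. A \emph{smooth scroll} is a projective bundle $\PP(E)$ over a smooth projective curve, embedded by a subspace of $H^0(E)$. We allow $E$ to have rank one, and we allow a cone to have empty vertex. Results of \cite{B} are numbered as in the arXiv version.

\medskip
We prove three theorems, independently of one another. The last is the main one.

The first shows that some hypothesis on singularities is needed. The arXiv versions of \cite{B} and \cite{B2} assert that every variety with $e\geq2$ and an extremal secant line is a cone over a smooth rational scroll or over a Veronese surface, and so has regularity $d-e+1$. In this generality both assertions are false.

\begin{theoA}
For every $N$ there is a non-degenerate variety $X$ of codimension $2$ with $\reg(X)>d^N$, having an extremal secant line which meets it only at smooth points.
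\end{theoA}

This answers negatively a question raised in \cite{BLPS}. The following part of Bertin's classification remains true.

\begin{theoB}
Suppose that $e\geq2$ and that $X$ has an extremal secant line meeting it only at smooth points. Then the normalization of $X$ is a variety of minimal degree $\overline X\subset\PP^{d+n-1}$, mapped onto $X$ by a linear projection. If $X$ is smooth, it is a rational scroll, the Veronese surface in $\PP^5$, or an isomorphic projection of that surface to $\PP^4$.
\end{theoB}

The bound for scrolls holds exactly as Bertin stated it.

\begin{theoC}
A non-degenerate smooth scroll $X$ over a curve of any genus satisfies $\reg(X)\leq d-e+1$.
\end{theoC}

The proof starts from the same line bundle as \cite{GLP}, \cite{B} and \cite{NP}. After that it needs only a Koszul complex and Nakayama's lemma. It uses no minimal resolution, no Eagon--Northcott complex and no induction on the dimension, and it works over any algebraically closed field.

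The two Veronese surfaces are classically known to have regularity $2$ and $3$, which is $d-e+1$ in each case. Theorems 2 and 3 therefore give the regularity of every variety on Bertin's list, the case of hypersurfaces being obvious.

\begin{coro}
A smooth variety with an extremal secant line, and any cone over such a variety, has regularity $d-e+1$.
\end{coro}

\section{Singular scrolls with an extremal secant line}

A variety missing from Bertin's list is easy to find. Project the quartic scroll $\PP(\OO(1)\oplus\OO(3))\subset\PP^5$ from a general point of the $3$-space spanned by its twisted cubic. The image is a singular quartic surface in $\PP^4$ which is not a cone. It meets a plane along a nodal cubic, so it has trisecant lines. Projections of this kind are studied in \cite{BLPS}.

To obtain large regularity we follow an idea of McCullough and Peeva \cite{MP}, and build a prime ideal which records the syzygies of given quadrics. The input is a theorem of Koh \cite{Ko}: \emph{the degrees of the minimal first syzygies of ideals generated by quadrics are not bounded by any polynomial in the number of variables}. The cohomological description of the equations used below is standard in elimination theory; compare \cite{J}.

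\begin{theo}
For every $N$ there is a non-degenerate variety $X$ of codimension $2$ with $\reg(X)>d^N$, having an extremal secant line which meets it only at smooth points.
\end{theo}

\begin{proof}
Let $f_1,\dots,f_s$ be linearly independent quadrics in $y_1,\dots,y_{p-1}$. For a matrix $c=(c_{ij})_{0\leq i,j<p}$ write $c(y)=\sum c_{ij}y_iy_j$ and $c(w)=\sum c_{ij}w_{ij}$. Choose a basis $c_1,\dots,c_{p^2}$ of the space of matrices such that, for $\nu\leq s$, we have $c_\nu(y)=f_\nu$ and row $0$ of $c_\nu$ is zero. Then
$$T=\CC[y_0,\dots,y_p,\ w_{ij}\ (0\leq i,j<p)]/(c_1(w),\dots,c_s(w))$$
is a polynomial ring in the $y_i$ and the $z_\nu=c_\nu(w)$, $\nu>s$. The variables $w_{00}$ and $w_{01}$ do not occur in the relations. Put $w_{pj}=y_j$ for $j<p$, and
$$F_1=\sum_{i=0}^p y_it^{pi},\qquad F_2=\sum_{i=0}^p\sum_{j=0}^{p-1}w_{ij}t^{pi+j}.$$
With $t=x_1/x_0$, we regard these as binary forms of degrees $k_1=p^2$ and $k_2=p^2+p-1$.

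\smallskip
\emph{The variety.} At each point of $\PP^1$, the forms $F_1$ and $F_2$ are independent linear forms on $\Pi=\Proj T$. Indeed, for finite $t$ the first is non-zero and only the second involves $w_{00}$, while at infinity they are $y_p$ and $y_{p-1}$. So they define a projective bundle $Z\subset\PP^1\times\Pi$ over $\PP^1$. For general $y$ the roots of $F_1$ are finite and simple, and we can adjust $w_{00},w_{01}$ so that $F_2$ vanishes at exactly one of them. Thus some fibre of $Z\to\Pi$ is a single reduced point, and $Z$ maps birationally onto a hypersurface $D\subset\Pi$ of degree $k_1+k_2$.

View $\Pi$ as the subspace $x_0=x_1=0$ of $\PP^r=\Proj T[x_0,x_1]$. For $\xi\in\PP^1$, the equations
$$\xi_0x_1-\xi_1x_0=F_1(\xi)=F_2(\xi)=0$$
define a projective bundle in $\PP^1\times\PP^r$. Its projection to $\PP^r$ is an embedding over $\PP^r\setminus\Pi$, and over $\Pi$ it is the map $Z\to D$. The image $X$ is therefore a variety of codimension $2$ and degree $d=k_1+k_2+1=2p^2+p$, smooth at the general point of $D$. Its ideal is
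$$I=\bigoplus_{a,b\geq0}H^0(\PP^1\times\Pi,\II_Z(a,b)).$$
This ideal contains the equation of $D$ and no linear form. So $X$ is non-degenerate, $X\cap\Pi=D$, and a general line of $\Pi$ is an extremal secant line meeting $X$ at smooth points.

\smallskip
\emph{Its regularity.} Let $\rho=\reg(X)$. The part of $I$ with $a=k_1-2$ is a $T$-module generated in degrees at most $\rho$. The Koszul resolution of $\II_Z$ identifies it with the kernel of
$$H^1(\OO_{\PP^1}(-k_2-2))\otimes T(-2)\longrightarrow H^1\bigl(\OO_{\PP^1}(-2)\oplus\OO_{\PP^1}(k_1-k_2-2)\bigr)\otimes T(-1).$$
By Serre duality, this kernel consists of the $T$-valued functionals $u$ on binary forms of degree $k_2$ which kill $F_2$ and the multiples of $F_1$. In the coordinates $u_{ij}=u(t^{pi+j})$, the conditions are
$$\sum_{i,j}w_{ij}u_{ij}=0,\qquad \sum_{i}y_iu_{ij}=0\quad(0\leq j<p).$$
Set $y_p=1$, which is an exact operation on graded modules, and eliminate the $u_{pj}$. We obtain the module of syzygies of the $p^2$ polynomials $w_{ij}-y_iy_j$, which is therefore generated by vectors of degree at most $\rho$. After a constant change of basis, these polynomials become
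$$-f_1,\dots,-f_s,\qquad z_\nu-c_\nu(y)\quad(\nu>s).$$
Substitute $z_\nu=c_\nu(y)$, then $y_0=0$, and keep the first $s$ entries of each syzygy. This maps our module onto the syzygies of $f_1,\dots,f_s$, and at most doubles degrees. So the latter are generated by vectors of degree at most $2\rho$. By Koh's theorem, no power of $d=2p^2+p$ bounds $\rho$ for all choices of the quadrics.
\end{proof}

\section{The classification}

As in \cite{B}, we cut $X$ by hyperplanes through the secant line; see \cite{K} and \cite{N} for extensions of this method. A count of sections replaces the classification of extremal curves in \cite{GLP}, and the normalization replaces a resolution of singularities. We use three classical facts, in characteristic zero.

\begin{itemize}
\item On a normal variety, the general member of a linear system is normal away from the base locus \cite[\S3.4]{FOV}.
\item If $L$ is ample on a normal projective variety of dimension at least $2$, then $H^1(L^{-1})=0$ \cite{Mu2}.
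\item A non-degenerate variety of codimension $c\geq2$ and degree $c+1$ is a cone over a smooth rational normal scroll or over the Veronese surface in $\PP^5$. In particular it is normal. This is the theorem of del Pezzo and Bertini \cite{EH}.
\end{itemize}

\begin{theo}
Suppose that $e\geq2$ and that $X$ has an extremal secant line $l$ meeting it only at smooth points. Then the normalization of $X$ is a variety of minimal degree $\overline X\subset\PP^{d+n-1}$, mapped onto $X$ by a linear projection. If $X$ is smooth, it is a rational scroll, the Veronese surface in $\PP^5$, or an isomorphic projection of that surface to $\PP^4$.
\end{theo}

\begin{proof}
Let $Y$ be the normalization and $L$ the pull-back of $\OO_X(1)$. Regard $Z=X\cap l$ as a subscheme of $Y$. It is cut out by the $(r-1)$-dimensional space $\Lambda$ of linear forms vanishing on $l$. Cutting successively by general members of $\Lambda$, we get
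$$Y=Y_n\supset Y_{n-1}\supset\dots\supset Y_1\supset Z.$$
The tangent spaces of $Z$ have dimension at most $1$, so at each point of $Z$ the differentials of $\Lambda$ span a space of dimension at least $n-1$. Hence each $Y_i$ is smooth along $Z$, and it is normal elsewhere. From
$$0\to L^{-1}|_{Y_{i+1}}\to\OO_{Y_{i+1}}\to\OO_{Y_i}\to0$$
and the vanishing of $H^1(Y_{i+1},L^{-1})$, we see that each $Y_i$ is connected, hence a variety, and that $H^1(\OO_{Y_{i+1}})$ injects into $H^1(\OO_{Y_i})$.

Each restriction $H^0(Y_{i+1},L)\to H^0(Y_i,L)$ has a one-dimensional kernel. On the smooth curve $Y_1$, the space $\Lambda$ thus gives at least $e$ independent sections of $L(-Z)$, a line bundle of degree $e-1\geq1$. This forces $Y_1\simeq\PP^1$. It follows that all the $H^1(\OO_{Y_i})$ vanish, so the restrictions are onto and $h^0(Y,L)=(d+1)+(n-1)$.

Consequently $|L|$ maps $Y$ finitely and birationally onto a variety $\overline X\subset\PP^{d+n-1}$ of degree $d$, which projects onto $X$. This variety has minimal degree, so it is normal and $Y\simeq\overline X$. If $X$ is smooth, then $X\simeq\overline X$, and the list follows from the theorem of del Pezzo and Bertini.
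\end{proof}

\section{The regularity of scrolls of arbitrary genus}

Let $\pi\colon X=\PP(E)\to C$ be a smooth scroll, embedded in $\PP^r=\PP(V)$ by $V\subset H^0(E)$. The bundle $E$ has rank $n$ and degree $d$.

\begin{theo}
Whatever the genus $g$ of $C$, we have $\reg(X)\leq d-e+1$.
\end{theo}

Gruson, Lazarsfeld and Peskine construct a matrix of linear forms on $\PP^r$, with $d-e+1$ rows, which presents a line bundle on $X$. Their argument uses a complex which is exact off $X$, and it needs $X$ to be a curve. But such a matrix is a space of bilinear forms, so it can equally be read as a matrix of linear forms on $\PP^{d-e}$. There it degenerates only along the curve $C$, whatever the dimension of $X$.

We begin with two general lemmas. The first is a form of \cite[Lemma 1.6]{GLP}.

\begin{lem}\label{chase}
Let $F_k\to\dots\to F_1\to F\to0$ be a complex of coherent sheaves on $\PP^m$, where $F_j$ is a direct sum of copies of $\OO(-j)$. Suppose that it is exact at $F$, and exact at $F_1,\dots,F_{k-1}$ off a closed set of dimension at most $1$. Then $H^i(F)=0$ whenever $i\geq1$ and $i+k>m$.
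\end{lem}

\begin{proof}
Let $Z_j$ and $B_j$ be the kernel and the image of the map leaving $F_j$, so that $B_1=F$. Since $H^{i+j-1}(\OO(-j))=0$ for all $i,j\geq1$, the group $H^{i+j-1}(B_j)$ injects into $H^{i+j}(Z_j)$. For $j=k$ the latter is zero, as $i+k>m$. For $j<k$ it is a quotient of $H^{i+j}(B_{j+1})$, because the support of $Z_j/B_{j+1}$ has dimension at most $1$. We conclude by descending induction on $j$.
\end{proof}

For the use of similar complexes to study symmetric powers, see \cite{CFN}. Part (2) of the next lemma is also a well-known consequence of the Buchsbaum--Rim complex.

\begin{lem}\label{bilinear}
Let $V$ and $U$ be any finite-dimensional vector spaces, with $\PP(U)=\PP^m$, and let $W\subset V\otimes U$. Let $G$ be the cokernel of $W\otimes\OO(-1)\to V\otimes\OO$ on $\PP(U)$, so that $\PP(G)$ is the zero scheme of $W$ in $\PP(V)\times\PP(U)$.
\begin{enumerate}
\item If $\dim\Supp G\leq1$, then $S^kV\to H^0(S^kG)$ is onto for $k\geq m$, and $H^1(S^kG)=0$ for $k\geq m-1$.
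\item If the forms of $W$ have no common zero, then $S^{k-1}V\otimes W\to S^kV\otimes U$ is onto for $k\geq\dim U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider on $\PP(U)$ the Koszul complex
$$K_k\to\dots\to K_1\to K_0\to S^kG\to0,\qquad K_j=\wedge^jW\otimes S^{k-j}V\otimes\OO(-j).$$
It is exact at $S^kG$ and at $K_0$. Off $\Supp G$, the map $W\otimes\OO(-1)\to V\otimes\OO$ is locally the projection of a direct sum $(V\otimes\OO)\oplus Q$. There $K_\bullet$ is the degree $k$ part of the Koszul complex on the variables of $\Sym V$, tensored with $\wedge^\bullet Q$. Its only homology is then $\wedge^kQ$, at $K_k$.

(1) Let $F$ be the kernel of $S^kV\otimes\OO\to S^kG$. Lemma \ref{chase} with $F_j=K_j$ gives $H^1(F)=0$ for $k\geq m$ and $H^2(F)=0$ for $k\geq m-1$. Both assertions follow.

(2) Here $G=0$. Let $F$ be the kernel of the surjection $K_1(1)\to K_0(1)$. Lemma \ref{chase} with $F_j=K_{j+1}(1)$, $1\leq j\leq k-1$, gives $H^1(F)=0$ for $k>m$; if $m=0$ this is trivial. Now take global sections.
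\end{proof}

We return to the scroll and put $m=d-e$. Let $M$ be the kernel of $V\otimes\OO_C\to E$. It has rank $e+1$ and degree $-d$, and $H^0(M)=0$. The next lemma is the construction of \cite[\S1]{GLP}, applied to scrolls in \cite{B} and \cite{NP}. We include its proof.

\begin{lem}\label{presentation}
There is a line bundle $A$ on $C$ with $h^0(A)=m+1\geq2$ such that, for $U=H^0(A)$ and $W=H^0(M\otimes A)\subset V\otimes U$, the sequence
$$W\otimes\OO_{\PP(V)}(-1)\to U\otimes\OO_{\PP(V)}\to\pi^*A\to0$$
is exact.
\end{lem}

\begin{proof}
The bundle $M^*$ is globally generated and has no non-zero map to $\OO_C$, and its quotient bundles inherit both properties. A non-zero bundle with these properties has more sections than its rank. So one of its non-zero sections vanishes somewhere, and spans a line subbundle of positive degree. By induction, $M$ has a filtration whose quotients are line bundles $L_0,\dots,L_e$ of negative degree. Their degrees add up to $-d$. Hence $m\geq1$, and each of $\OO_C$, $L_i$ and $L_i\otimes L_j$ $(i<j)$ has degree at least $-m-1$. A general line bundle of degree at least $g-1$ has no $H^1$, so a general $A$ of degree $m+g$ satisfies
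$$H^1(A)=H^1(M\otimes A)=H^1(\wedge^2M\otimes A)=0,\qquad h^0(A)=m+1.$$

In $C\times\PP(V)$, the scroll is the zero scheme of $M\boxtimes\OO(-1)\to\OO$, and its codimension is the rank of $M$. This gives an exact Koszul sequence
$$(\wedge^2M\otimes A)\boxtimes\OO(-2)\to(M\otimes A)\boxtimes\OO(-1)\to A\boxtimes\OO\to\pi^*A\to0.$$
Let $f$ be the projection to $\PP(V)$. Its fibres are curves, so $R^1f_*$ is right exact. This functor kills the first two terms, hence also their images. Therefore $f_*$ takes the last three terms to an exact sequence, which is the one required.
\end{proof}

Let $G$ be the sheaf on $\PP(U)=\PP^m$ which Lemma \ref{bilinear} attaches to this $W$.

\begin{lem}\label{compare}
The system $|A|$ embeds $C$ in $\PP(U)$ as the support of $G$, and $S^kG=S^kE$ as quotients of $S^kV\otimes\OO_{\PP(U)}$ for $k\geq m-1$.
\end{lem}

\begin{proof}
By Lemma \ref{presentation}, $U$ generates $A$ and defines a finite morphism $\varphi\colon C\to\PP(U)$. Moreover the zero scheme of $W$ in $\PP(V)\times\PP(U)$ is $\PP(\pi^*A)\simeq X$, the graph of $\varphi\circ\pi$. This scheme is also $\PP(G)$, so the scheme-theoretic fibres of $\varphi\circ\pi$ are linear spaces. Hence each non-empty fibre of $\varphi$ is one reduced point, and $\varphi$ embeds $C$ as $\Supp G$. Since $W=H^0(M\otimes A)$, the surjection $V\otimes\OO_{\PP(U)}\to E$ factors through $G$, and we have just seen that $\PP(E)=\PP(G)$.

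Let $(R,\mm)$ be the local ring of $\PP(U)$ at a point $q\in C$, and let $I\subset R$ be the ideal of $C$. The space $U'=I/\mm I$ has dimension $m-1$. The fibre of $\PP(G)$ over $q$ is $\PP^{n-1}$, so $G_q$ has $n$ generators $x_1,\dots,x_n$, and they map to a basis of $E_q$ over $R/I$. Thus $\Sym G_q=R[x]/J$, where $J\subset I[x]$ is generated by linear forms. The kernel of $S^kG_q\to S^kE_q$ is the degree $k$ part of
$$N=I[x]/J.$$
If $m=1$, then $I=0$ and we are done. In general $N_k=0$ for large $k$, since $J$ and $I[x]$ define the same subscheme of $\PP^{n-1}_R$.

Let $V'$ be the vector space with basis $x_1,\dots,x_n$, and let $W'\subset V'\otimes U'$ be the image of the linear forms of $J$. Then
$$N_k/\mm N_k=\operatorname{coker}\bigl(S^{k-1}V'\otimes W'\to S^kV'\otimes U'\bigr).$$
The forms of $W'$ have no common zero in $\PP(V')\times\PP(U')$, since evaluation at one would give a non-zero functional on this cokernel for every $k$. By Lemma \ref{bilinear}(2) and Nakayama's lemma, $N_k=0$ for $k\geq m-1$.
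\end{proof}

\begin{proof}[Proof of Theorem 3]
For $k\geq0$ we have $H^i(\OO_X(k))=H^i(C,S^kE)$. So Lemmas \ref{bilinear}(1) and \ref{compare} show that
$$S^mV\to H^0(\OO_X(m))\ \text{ is onto},\qquad H^1(\OO_X(m-1))=0.$$
For $2\leq i\leq n$ we have $m-i>-n$, so $\OO_X(m-i)$ has no higher direct images on the curve $C$, and $H^i(\OO_X(m-i))=0$. The sequence $0\to\II_X\to\OO_{\PP^r}\to\OO_X\to0$ now gives $H^i(\II_X(m+1-i))=0$ for all $i\geq1$. Hence $\reg(X)\leq m+1=d-e+1$.
\end{proof}

\end{document}
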